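\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage[english]{babel}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Comments on the Lesche--Bashkirov problem:\\
exact stability bound for Renyi entropies under few-body perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Lesche showed in 1982 that two practically indistinguishable states can have macroscopically different Renyi entropies \cite{Lesche}. Abe found that the Tsallis entropy passes the same test \cite{Abe}. In 2004 Lesche restated his objection for macrostates \cite{Lesche2}, and Bashkirov replied that both entropies are stable under stochastic perturbations of a uniform macrostate \cite{Bash}.

The two arguments run as follows. A system has $N$ sites with $M\ge2$ levels each, so its dimension is $d=M^N$. Its Renyi entropy is
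\begin{equation}
S_q(\rho)=\frac1{1-q}\ln\Tr\rho^q ,
\end{equation}
with $q=1$ and $q=\infty$ understood as limits. A uniform macrostate $\rho$ is a normalized projector of rank $W_I$, and $S_q(\rho)=\ln W_I$. Lesche's ``friend'' admixes to it, with a tiny weight $\delta$, an orthogonal macrostate of rank $\overline W$. The mixture $\tilde\rho$ has
\begin{equation}
S_q(\tilde\rho)=\frac{\ln\big[(1-\delta)^qW_I^{1-q}+\delta^q\overline W^{\,1-q}\big]}{1-q}.
\label{friend}
\end{equation}
A suitable $\overline W$ raises the entropy by an amount of order $N$ if $q<1$, and lowers it by such an amount if $q>1$.

Bashkirov notes that the entropy stays near $\ln W_I$ when $(\overline W/W_I)^{1-q}\ll\delta^{-q}$. He supposes that realistic perturbations almost always obey this condition. The supposition is not derived from any dynamics, and it concerns only uniform macrostates.

Other defences of the Renyi entropy restrict or weight the admissible distributions \cite{JA,HTT}. The continuity bounds in trace distance \cite{Aud,HD} deteriorate exponentially with $N$, as Eq.~(\ref{friend}) requires. For $q=1$ there are bounds on the entangling rate \cite{VMV}, and on the entropy per site in terms of the Wasserstein distance \cite{DPT}.

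The closest results for $q\ne1$ concern entanglement growth. Shi bounded $|dS_q/dt|$ for $q>1$ \cite{Shi}. Kim {\it et al.} \cite{Kim} proved $|dS_q/dt|\le c_q\bar{\cal J}(V)$ for $q\ge1/2$. Here $\bar{\cal J}(V)$ is the largest sum of Schmidt coefficients that the coupling $V$ creates from a product vector. They also showed that the rate can diverge for $q<1/2$. Mackay {\it et al.} \cite{Mackay} treat all $0<q<1$ for spatially local dynamics, with a bound that involves the Schmidt rank of the initial state.

Below we prove that the Renyi entropy per site is stable under weak few-body perturbations, for every state and every $q>0$. We also find its largest possible change exactly in the limit $N\to\infty$. No geometry is assumed, and only the operator norm of the coupling is restricted. For a $k$-body coupling $\bar{\cal J}(V)$ can exceed this norm by a factor of order $N^{k/2}$, so the rate bound of \cite{Kim} does not give these results even for $q\ge1/2$.\\

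We first say what a perturbation is. The system is in contact with an arbitrary environment, whose Hilbert space is separable. The two may be correlated from the start. Call a bounded operator {\it $w$-body} if it is a sum of terms, each acting on at most $w$ sites of the system and in any way on the environment. A {\it perturbation of strength} $\epsilon>0$ is the unitary evolution $U$ generated by a $k$-body Hamiltonian $V(t)$, bounded and strongly measurable on a finite time interval, with
\begin{equation}
\int\|V(t)\|\,dt\le T\equiv\epsilon N .
\label{strength}
\end{equation}
The integer $k\ge1$ is fixed. The states of the system before and after the perturbation are $\rho$ and $\rho'$.

The Hamiltonian of the environment and any one-site fields are removed by the interaction picture, so they need not be counted in Eq.~(\ref{strength}). Stochastic perturbations are included: the environment stores a realization of a random $k$-body Hamiltonian, and $\rho'$ is the average over realizations.

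The Tsallis entropy $S^{(Ts)}_q=(\Tr\rho^q-1)/(1-q)$ is unstable under these perturbations for every finite $q\ne1$. To see this, give each site its own $M$-level partner. Couple each pair by $i|11\rangle\langle00|-i|00\rangle\langle11|$ for a time $t=\min(\epsilon,\pi/4)$.

For $q>1$, start every pair in $|00\rangle$. Then $\Tr\rho'^q=(\cos^{2q}t+\sin^{2q}t)^N\to0$. For $q<1$, start every pair in $M^{-1/2}\sum_j|jj\rangle$. Two eigenvalues of each site become $(1\pm\sin2t)/M$, so $\Tr\rho'^q/d^{1-q}\to0$. In both cases Lesche's measure of the change satisfies
\begin{equation}
\lim_{N\to\infty}\frac{|S_q^{(Ts)}(\rho')-S_q^{(Ts)}(\rho)|}{\max S_q^{(Ts)}}=1 ,
\label{tsallis}
\end{equation}
however small $\epsilon$ is.

The Renyi entropy behaves in the opposite way. For $0<q\le\infty$ put
\begin{equation}
\theta=\frac12\Big|\frac1q-1\Big|,\qquad \gamma=\frac1{1+k\theta}.
\end{equation}
For $0\le y\le1-M^{-2}$ let
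\begin{equation}
\sigma(y)=y\ln\frac{M^2-1}{y}-(1-y)\ln(1-y),
\end{equation}
and let $\sigma(y)=2\ln M$ for larger $y$. For $x\ge\epsilon$ let
\begin{equation}
I(x)=x\,{\rm arccosh}\frac x\epsilon-\sqrt{x^2-\epsilon^2},
\end{equation}
and let $I(x)=0$ for smaller $x$. For $q\neq1$ define
\begin{equation}
\omega_q(\epsilon,c)=\max_{x\ge\epsilon}\Big\{\min[c,\sigma(kx)]-\frac{I(x)}\theta\Big\}.
\label{omega}
\end{equation}
Since $I$ is positive and increasing for $x>\epsilon$, the limit $q\to1$ is $\omega_1(\epsilon,c)=\min[c,\sigma(k\epsilon)]$.

Let $\Delta_q$ be the change of entropy in the direction of Lesche's example, and let $Nc(\rho)$ be the room available for it. Thus for $q\le1$
\[
\Delta_q=S_q(\rho')-S_q(\rho),\qquad c(\rho)=\ln M-S_q(\rho)/N,
\]
and for $q>1$
\[
\Delta_q=S_q(\rho)-S_q(\rho'),\qquad c(\rho)=S_q(\rho)/N .
\]
We shall prove three statements.

(A) {\it For every $0<q\le\infty$, every initial state and every perturbation of strength $\epsilon$,}
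\begin{eqnarray}
\Delta_q&\le&N\omega_q(\epsilon,c(\rho))+r_N,\label{A1}\\
|S_q(\rho')-S_q(\rho)|&\le&N\omega_q(\epsilon,\ln M)+r_N.\label{A2}
\end{eqnarray}
{\it The remainder depends only on $N,q,k,M,\epsilon$. It is $O(\ln N)$ for $q\ne1$ and $o(N)$ for $q=1$.}

(B) {\it These bounds are exact. Let $1\le W_I\le d$ be integers with $N^{-1}\ln W_I\to s$. Put $c=\ln M-s$ for $q\le1$ and $c=s$ for $q>1$. Then}
\begin{equation}
\lim_{N\to\infty}\sup\frac{\Delta_q}N=\omega_q(\epsilon,c),
\label{B1}
\end{equation}
{\it where the supremum is over all environments, all joint states with $\rho$ uniform of rank $W_I$, and all perturbations of strength $\epsilon$. When all initial states are allowed,}
\begin{equation}
\lim_{N\to\infty}\sup\frac{|S_q(\rho')-S_q(\rho)|}N=\omega_q(\epsilon,\ln M).
\label{B2}
\end{equation}

The third statement allows strong interactions inside the system. Let $H=\sum_Zh_Z$ be its own time-independent Hamiltonian. Assume that $\|h_Z\|\le1$, that each support $Z$ has at most $r$ sites, and that each site belongs to at most $g$ supports.

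(C) {\it Let $H+V$ act for a time $t>0$, where $V$ obeys Eq.~(\ref{strength}) with $\epsilon\le1$. For every initial state and every $q\ne1$,}
\begin{equation}
|S_q(\rho')-S_q(\rho)|\le C\big[N(1+t)^{1-\gamma}\epsilon^\gamma+1+t\big],
\label{C}
\end{equation}
{\it with $C=C(q,k,M,r,g)$. The exponent of $\epsilon$ cannot be increased.}

Statement (A) implies stability because $\omega_q\to0$ as $\epsilon\to0$. This is clear for $q=1$. For $q\ne1$ and $c>0$, the maximizing $x$ in Eq.~(\ref{omega}) tends to zero, since $I(x)\to\infty$ at any fixed $x>0$. For small $x\ge\epsilon$ the expression in braces equals
\[
kx\ln\frac{e(M^2-1)}{kx}-\frac x\theta\ln\frac{2x}{e\epsilon},
\]
up to a term $O(\epsilon)$ and a nonpositive term $O(x^2)$. This concave function has its maximum at
\[
x_*=\Big[\frac\epsilon2\Big(\frac{M^2-1}k\Big)^{k\theta}\Big]^\gamma\gg\epsilon .
\]
Evaluating it there gives
\begin{equation}
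\omega_q(\epsilon,c)\sim\Big(k+\frac1\theta\Big)x_*\ \propto\ \epsilon^{\,2q/(2q+k|1-q|)} .
\label{small}
\end{equation}
\\

The proof of (A) expands $U$ in operators of growing rank and decreasing norm. Balancing rank against the error of a Chebyshev approximation is an idea familiar from proofs of area laws \cite{AKLV}.

By adding an idle system to the environment we may take the joint state to be a unit vector $\psi$. For any joint vector, let $\|\cdot\|_p$ be the $\ell^p$ norm of its Schmidt coefficients (a quasinorm if $p<1$). Put $p=2q$, so that $\theta=|1/p-1/2|$. Then $S_q(\rho)=\pm\theta^{-1}\ln\|\psi\|_p$, with the upper sign for $q<1$ and the lower sign for $q>1$. In both cases
\begin{equation}
\Delta_q=\frac1\theta\ln\frac{\|U\psi\|_p}{\|\psi\|_p}.
\label{ratio}
\end{equation}
These are Schatten norms of the coefficient matrix. For $p\ge1$ they obey H\"older duality and Riesz--Thorin interpolation \cite{Simon}. For all $p$ the quantity $\|\cdot\|_p^\nu$, with $\nu=\min(p,1)$, is subadditive \cite{McC}.

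Suppose that $X$ is a sum of $D$ products of a system operator and an environment operator. Then for every vector $\varphi$
\begin{equation}
\|X\varphi\|_p\le D^\theta\|X\|\,\|\varphi\|_p .
\label{rank}
\end{equation}
Estimates of this type are known (see \cite{KM}), and the proof is short. If $\varphi$ is a product unit vector, $X\varphi$ has Schmidt rank at most $D$. H\"older's inequality then gives $\|X\varphi\|_p\le D^\theta\|X\|$ for $p\le2$. For $p\le1$, subadditivity over the Schmidt decomposition extends this to Eq.~(\ref{rank}). Interpolation between $p=1$ and the trivial case $p=2$ covers $1<p<2$. Duality, applied to $X^\dagger$, covers $p>2$.

The system operators needed to write all $w$-body operators span a space of dimension
\begin{equation}
\sum_{j\le w}K_j\le e^{N\sigma(w/N)},\qquad K_j=\binom Nj(M^2-1)^j ,
\label{ball}
\end{equation}
by the usual bound on a Hamming ball. Moreover, $0\le S_q\le N\ln M$ implies $\|\varphi\|_p\le e^{N\theta c(\rho)}\|\psi\|_p$ for every unit vector $\varphi$. Hence every $w$-body operator $X$ satisfies
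\begin{equation}
\frac{\|X\psi\|_p}{\|\psi\|_p}\le\|X\|\,e^{N\theta\min[c(\rho),\,\sigma(w/N)]} .
\label{body}
\end{equation}

Next we show that
\begin{equation}
U=J_0(T)+2\sum_{n\ge1}(-i)^nJ_n(T)\,X_n ,
\label{cheb}
\end{equation}
where $J_n$ are Bessel functions, $X_n$ is $kn$-body, and $\|X_n\|\le5n^2$. For constant $V$ this is the standard Chebyshev expansion \cite{TK}. For time-dependent $V$ we use the Borel transform of an entire function \cite{Boas}.

Let $F(z)$ be the evolution generated by $zV(t)/T$ with complex $z$, so that $U=F(T)$. Its Dyson series is
\[
F(z)=\sum_{m\ge0}\frac{(-iz)^m}{m!}\,\mu_m ,
\]
where $\mu_m$ is $km$-body, $\|\mu_m\|\le1$ and $\mu_0=1$. Differentiating the squared norm of a solution of the Schr\"odinger equation gives $\|F(z)\|\le e^{|\im z|}$.

For a complex number $v$ of unit modulus put
\[
R_v(\zeta)=-iv\int_0^\infty e^{i\zeta vu}F(vu)\,du .
\]
This function is analytic in the half-plane $\im(v\zeta)>|\im v|$, where its norm is at most $[\im(v\zeta)-|\im v|]^{-1}$. If $\im(v\zeta)>1$, termwise integration gives $R_v(\zeta)=\sum_m\mu_m\zeta^{-m-1}$.

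The intersection of two such half-planes is convex. If it is nonempty, it contains an open set on which both functions equal this series. The $R_v$ therefore define one analytic function $R$. The half-planes are bounded by the supporting lines of the segment $[-1,1]$ and cover its complement. The best choice of $v$ gives
\begin{equation}
\|R(\zeta)\|\le1/{\rm dist}(\zeta,[-1,1]).
\label{resolvent}
\end{equation}

Let $Q_n(\cos\phi)=\cos n\phi$ be the Chebyshev polynomials. With a contour around the segment, put
\[
X_n=\frac1{2\pi i}\oint Q_n(\zeta)R(\zeta)\,d\zeta .
\]
This is a linear combination of $\mu_0,\dots,\mu_n$, so it is $kn$-body. Likewise $U=(2\pi i)^{-1}\oint e^{-iT\zeta}R(\zeta)\,d\zeta$. The Jacobi--Anger series for $e^{-iT\zeta}$ converges uniformly on the contour and yields Eq.~(\ref{cheb}).

To bound $X_n$, take the ellipse $\zeta=\cos(\phi+i/n)$. On it $|Q_n|\le\cosh1$, and its length is at most $2\pi\cosh1$. Its foci are $\pm1$, so its distance from the segment is at least $\cosh(1/n)-1\ge1/(2n^2)$. Thus $\|X_n\|\le2n^2\cosh^21<5n^2$, as claimed.

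Shifting the contour in Bessel's integral gives $|J_n(T)|\le e^{T\sinh\lambda-n\lambda}$ for all $\lambda\ge0$. The best $\lambda$ gives
\begin{equation}
|J_n(T)|\le e^{-NI(n/N)} .
\label{bessel}
\end{equation}
We apply Eqs.~(\ref{body}) and (\ref{bessel}) to each term of Eq.~(\ref{cheb}). The resulting exponent is $N\theta$ times the expression in braces in Eq.~(\ref{omega}), taken at $x=n/N$. It is at most $N\theta\omega_q$, also when $x<\epsilon$.

Beyond $n_0=\lceil N\max(1,2\epsilon)\rceil$ the function $\sigma(kx)$ is constant and $I'(x)\ge{\rm arccosh}\,2>1$. There the exponent drops by at least one at each step. Subadditivity and Eq.~(\ref{ratio}) now give Eq.~(\ref{A1}) with
\[
r_N=\frac1{\theta\nu}\ln\sum_{n\ge0}\big[10(n+1)^2e^{-\max(n-n_0,0)}\big]^\nu ,
\]
which is $O(\ln N)$. The inverse evolution $U^\dagger$ is also a perturbation of strength $\epsilon$, and $c(\rho)\le\ln M$. This proves Eq.~(\ref{A2}) for $q\ne1$.

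For the von Neumann entropy, first fix $1/2\le q<1$. We have shown that $U$ increases $\|\cdot\|_p$ at most by the factor $e^{\theta E}$, where $E=N\omega_q(\epsilon,\ln M)+r_N$. It preserves $\|\cdot\|_2$. By interpolation $\Delta_{q'}\le E$ for $q<q'<1$, and therefore $\Delta_1\le E$. Now let $N\to\infty$ and then $q\to1$. Together with the trivial bound $\Delta_1\le Nc(\rho)$ and the same argument for $U^\dagger$, this completes the proof of (A).\\

The upper bound in Eq.~(\ref{B1}) follows from (A), since $\omega_q$ is continuous in $c$. For the lower bound we build an environment that writes errors into the system and keeps a record of them.

Let $P_a$, $a\in({\mathbb Z}_M^2)^N$, be the tensor products of one-site shift and phase operators. They are unitary, $P_0=1$, and $\Tr P_a^\dagger P_{a'}=0$ for $a\ne a'$. The weight $|a|$ is the number of sites at which $a$ is nonzero. There are $K_w$ strings of weight $w$. For a uniform state $\rho_0$ of rank $W$ put
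\[
\rho_w=K_w^{-1}\sum_{|a|=w}P_a\rho_0P_a^\dagger .
\]
Given $W$ and $w$, one can choose $\rho_0$ so that
\begin{equation}
S_q(\rho_w)\ge\ln\min(K_wW,d)-\ln2\quad{\rm for}\ q\le2 .
\label{code}
\end{equation}

This is a random coding argument. For a Haar-random support, the mean of $\rho_0\otimes\rho_0$ is a combination of the identity and the swap. Its coefficients are fixed by $\Tr\rho_0=1$ and $\Tr\rho_0^2=1/W$. For a traceless unitary $P$, the mean of $\Tr\rho_0P\rho_0P^\dagger$ is therefore $(d-1/W)/(d^2-1)\le1/d$. So the mean of $\Tr\rho_w^2$ is at most $1/(K_wW)+1/d$. Some $\rho_0$ does no worse than the mean, and $S_q\ge S_2$ gives Eq.~(\ref{code}).

For $n\in{\mathbb Z}$ put $w_n=\min[w,k\max(n,0)]$. The environment consists of an idle system of dimension $d$ and a register with orthonormal basis $|n,a\rangle$, $|a|=w_n$. The index $n$ serves as a Feynman clock. Let $\varphi_n$ be the normalized uniform superposition of the $|n,a\rangle$ at fixed $n$.

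Join $(n,a)$ to $(n+1,a')$ if $a'$ agrees with $a$ wherever $a$ is nonzero. For each $n$ this bipartite graph has constant degree on either side. Divide its incidence matrix, directed from $n$ to $n+1$, by the geometric mean of the two degrees, and let $B$ be the sum of these matrices. The Cauchy--Schwarz inequality gives $\|B\|\le1$. Counting edges gives $B\varphi_n=\varphi_{n+1}$ and $B^\dagger\varphi_{n+1}=\varphi_n$. Now take
\begin{eqnarray}
V&=&\tfrac12\,G(B+B^\dagger)G^\dagger,\nonumber\\
G&=&\sum_{n,a}P_a\otimes|n,a\rangle\langle n,a| .
\label{extremal}
\end{eqnarray}
Joined strings differ at no more than $k$ sites, so $V$ is $k$-body. Since $\|V\|\le1$, the evolution $U=e^{-iTV}$ has strength $\epsilon$.

Let $\chi$ purify $\rho_0$ with the idle system, and put $\Psi_n=G(\chi\otimes\varphi_n)$. These vectors are orthonormal, and $V\Psi_n=(\Psi_{n+1}+\Psi_{n-1})/2$. Hence
\begin{equation}
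e^{\mp iTV}\Psi_0=\sum_n(\mp i)^nJ_n(T)\Psi_n .
\label{walk}
\end{equation}
The reduced state of $\sum_n\alpha_n\Psi_n$ is $\sum_n|\alpha_n|^2\rho_{w_n}$.

Fix $x>0$ and put
\[
m=\lceil xN\rceil,\qquad\bar w=\lfloor N\min(kx,1-M^{-2})\rfloor .
\]
Stirling's formula gives $\ln K_{\bar w}=N\sigma(kx)+O(\ln N)$. If $w\le\bar w$, then $w_n=w$ for all $n\ge m$. For $x>\epsilon$, Debye's asymptotic formula \cite{Watson} gives
\begin{equation}
\ln|J_m(T)|=-NI(x)+O(\ln N).
\label{debye}
\end{equation}
There are three cases.

(a) For $q<1$ take $x>\epsilon$, $W=W_I$, $w=\bar w$ and $\psi=\Psi_0$. Then $\rho'\ge J_m(T)^2\rho_w$, so
\[
S_q(\rho')\ge S_q(\rho_w)+\theta^{-1}\ln|J_m(T)| .
\]
By Eqs.~(\ref{code}) and (\ref{debye}),
\begin{equation}
\Delta_q/N\ge\min[c,\sigma(kx)]-I(x)/\theta-o(1).
\label{lower}
\end{equation}

(b) For $q>1$ take $x>\epsilon$. Let $w\le\bar w$ be the largest integer with $K_w\le W_I$. Since $K_{j+1}/K_j\le NM^2$, we have $N^{-1}\ln K_w\to\min[s,\sigma(kx)]$. Put $W=\lfloor W_I/K_w\rfloor$, so that $W_I/2\le K_wW\le W_I$. The Schmidt rank of $\Psi_m$ is at most $W_I$, and Eq.~(\ref{code}) at order $1/2$ gives $\|\Psi_m\|_1^2\ge W_I/4$.

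Complete the Schmidt vectors of $\Psi_m$ to $W_I$ orthonormal pairs, keeping the clock at $m$. Let $\psi$ have the coefficient $W_I^{-1/2}$ on each pair. Its reduced state is uniform of rank $W_I$. Also $\langle\Psi_m|\psi\rangle\ge1/2$, and $\langle\Psi_n|\psi\rangle=0$ for $n\ne m$. Equation~(\ref{walk}) and H\"older's inequality give
\[
\tfrac12|J_m(T)|\le|\langle\Psi_0|U\psi\rangle|\le W^\theta\|U\psi\|_p .
\]
Since $\|\psi\|_p=W_I^{-\theta}$, Eq.~(\ref{ratio}) yields
\[
\Delta_q\ge\ln K_w+\theta^{-1}\ln(|J_m(T)|/2).
\]
This is Eq.~(\ref{lower}) again.

(c) For $q=1$ take $x<\epsilon$, $W=W_I$, $w=\bar w$ and
\[
\psi=\ell^{-1/2}\sum_{-\ell<n\le0}(-i)^n\Psi_n,\qquad\ell=\lceil\sqrt N\rceil .
\]
The reduced state of $\psi$ is $\rho_0$. On the span of the $\Psi_n$, let $\hat n\Psi_n=n\Psi_n$. The velocity $\hat v=i[V,\hat n]$ commutes with $V$ there, so $U^\dagger\hat nU=\hat n+T\hat v$. It has norm one and mean value $1-1/\ell$ in $\psi$. Since $(1-\hat v)^2\le2(1-\hat v)$,
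\[
\|(\hat n-T)U\psi\|\le\ell+T\sqrt{2/\ell}=o(N).
\]
The final clock value is thus at least $m$ with probability tending to one. Concavity of $S_1$ and Eq.~(\ref{code}) give $\Delta_1/N\ge\min[c,\sigma(kx)]-o(1)$.

In each case the supremum over $x$ gives Eq.~(\ref{B1}). Equation~(\ref{B2}) follows from Eq.~(\ref{A2}) on taking $W_I=1$ for $q\le1$ and $W_I=d$ for $q>1$. This proves (B).\\

We can now return to Lesche's friend. Suppose that a perturbation of strength $\epsilon$ turns $\rho$ into $\tilde\rho$, and that $|\ln\overline W-\ln W_I|\ge N\Lambda$ with $\Lambda>\sigma(k\epsilon)$. Choose $q<1$ if $\overline W>W_I$, and $q>1$ otherwise. Keeping only the second term in Eq.~(\ref{friend}) gives $\Delta_q\ge N\Lambda+(\ln\delta)/(2\theta)$. By (A),
\begin{equation}
\ln\delta\le-2\theta N[\Lambda-\omega_q(\epsilon,\ln M)]+O(\ln N).
\end{equation}
The bracket is positive for $q$ close to one, so $\delta$ must be exponentially small in $N$. A fixed weight, even $10^{-100}$, cannot be produced in a large enough system. Bashkirov's supposition that the friend's state does not arise is thereby proved for weak few-body perturbations.

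It remains to prove (C). We may assume $r\ge k$. Split the terms of $H$ into at most $rg$ classes, with disjoint supports within each class. Let $H_1$ be the sum over one class, and let $X$ be $w$-body.

Each term of $X$ meets at most $w$ terms of $H_1$. Hence $e^{izH_1}Xe^{-izH_1}$ has exponential type at most $2w$, and its norm on the real axis is $\|X\|$. Bernstein's inequality \cite{Boas} bounds its derivative at zero by $2w\|X\|$. Summing over the classes gives
\[
\|[H,X]\|\le2rgw\|X\| ,
\]
an inequality of the type found by Kuwahara \cite{Kuw}. The $j$-fold commutator of $H$ with $V$ is $r(j+1)$-body. By induction its norm is at most $\kappa^jj!\,\|V\|$, where $\kappa=2r^2g$.

Consider a time interval of length at most $t_0<1/\kappa$, and let $T_1$ be the integral of $\|V\|$ over it. Free evolution does not change $S_q$, so we use the interaction picture with respect to $H$, starting at the beginning of the interval. Expand the evolution as $\sum U_{nj}$, where $U_{nj}$ has order $n$ in $V$ and contains $j$ commutators with $H$. There are at most $2^{n+j}$ ways to distribute the commutators, so
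\begin{equation}
\|U_{nj}\|\le\frac{(2T_1)^n}{n!}(2\kappa t_0)^j .
\end{equation}

Call two sites neighbours if they share a support $Z$. Each term of $U_{nj}$ acts within a set of at most $r(n+j)$ sites. Every site of this set is connected, inside the set, to one of at most $kn$ seed sites supplied by the factors $V$. Given the seeds, the set is determined by at most $rg$ yes-or-no answers about the neighbours of each of its sites.

Put $b=2^{r^2g}M^{2r}$. For any $0<u\le1$, the number $D$ in Eq.~(\ref{rank}) is then at most
\[
b^{n+j}\sum_{i\le kn}\binom Ni\le b^{n+j}u^{-kn}e^{uN}.
\]
Choose $t_0=1/(4\kappa b^\theta)$ and use $y^n/n!\le2^{-n}e^{2y}$. This gives
\[
\frac{\|U_{nj}\psi\|_p}{\|\psi\|_p}\le2^{-n-j}\exp\big(\theta uN+4b^\theta u^{-k\theta}T_1\big).
\]
The same bound holds for $U_{nj}^\dagger$. By subadditivity and Eq.~(\ref{ratio}), the entropy changes on this interval by at most
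\[
uN+\frac{4b^\theta}\theta u^{-k\theta}T_1+\frac2{\theta\nu}\ln\frac1{1-2^{-\nu}} .
\]
We sum over $L=\lceil t/t_0\rceil$ intervals and put $u=(\epsilon/L)^\gamma$. The first two terms then contribute at most a constant times $NL^{1-\gamma}\epsilon^\gamma$, which proves Eq.~(\ref{C}). The exponent is optimal by Eqs.~(\ref{B2}) and (\ref{small}): take $H=0$ and rescale the coupling (\ref{extremal}) so that it acts for the time $t$.

These results do not contradict those of Lesche and Abe, whose perturbations are small in trace distance. When a perturbation is measured instead by the few-body coupling that produces it, their verdict is reversed. The normalized Tsallis entropy can cross its whole range under an arbitrarily weak coupling, by Eq.~(\ref{tsallis}). The Renyi entropy per site is stable for all states and all $q>0$, with the exact worst case given by Eq.~(\ref{B2}).

\end{document}
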